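\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{Chaos and hyperchaos in a noisy recording:\\
consistent estimation of all positive Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Lee and Soh reported two positive Lyapunov exponents in Korean
traditional singing. Their algorithm can produce a false second exponent
and has no guarantee under noise. We construct an estimator that has neither
defect. From one scalar time series it converges almost surely to every
positive exponent of any ergodic Sinai--Ruelle--Bowen measure, and its
remaining outputs converge to zero. The additive measurement noise may have
any unknown distribution, any amplitude and any finite range of dependence.
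No mixing or hyperbolicity is assumed. For an arbitrary ergodic measure the
estimator creates no spurious positive exponent in the limit. Hyperchaos can
thus be decided at any positive threshold other than the second exponent
itself, and we prove that no method decides it at threshold zero. The
correlation dimension is also recovered, under a weak equidistribution
condition that cannot be dropped. The results are asymptotic, and no
recording is analyzed.
\end{abstract}

\section{Introduction}

An irregular sound may come from noise, from modulation such as vibrato, or
from deterministic chaos. Among deterministic motions, the number of positive
Lyapunov exponents tells regular motion (none) from ordinary chaos (one) and
hyperchaos (two or more).

Nonlinear dynamics has been applied to the voice since the 1990s
\cite{voice}. Lee, Lee and Soh \cite{LLS} found two positive exponents and a
correlation dimension of 4.4 in a segment of the Korean song
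``Gwansanyungma''. In a segment of ``La Mamma Morta'' they found one positive
exponent and a dimension of 2.5. They used the Eckmann--Ruelle algorithm
\cite{ER}, and accepted the exponents that changed little with the embedding
dimension. Later work showed that such evidence is not conclusive
\cite{STY}. A planar map with exponents $\lambda_1>0>\lambda_2$,
reconstructed in five dimensions, yields both $\lambda_1$ and $2\lambda_1$,
even without noise.

The rigorous results known to us do not cover a noisy recording. Mera and
Mor\'an \cite{MM} proved convergence of the Eckmann--Ruelle algorithm, and of
a version that avoids spurious exponents. They need exact data, and
conditions on the measure under which local linear fits converge to the
tangent map. \'Spiewak's recent theorems on the exponents of embedded dynamics
and on the choice of embedding dimension also concern exact data \cite{Sp}.
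Ellner et al.\ \cite{Ell} estimate the dominant exponent when the noise enters
the dynamics. Lalley \cite{Lal} showed that small bounded measurement noise
can be removed from a uniformly hyperbolic orbit, and that Gaussian noise
cannot.

In this paper we show that all positive exponents can be recovered under
measurement noise of fixed size and unknown law, even when the orbit itself
cannot. In section 2 the data and the assumptions are described. In section 3
a phase portrait is recovered from the noisy series. In section 4 it is used
to obtain the correlation dimension. In section 5 the main result, Theorem
\ref{main}, is proved, together with its limits. The last section discusses
what follows for singing.

\section{Data and assumptions}

Let $f$ be a $C^2$ diffeomorphism of a compact $d$-dimensional manifold $M$,
which advances the state by one sampling interval. Let $\mu$ be an ergodic
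invariant probability measure and $g:M\to\R$ a $C^2$ function. The recording
is
\begin{equation}
y_t=x_t+e_t,\qquad x_t=g(f^tp).
\end{equation}
The noise $(e_t)$ is stationary and independent of the initial state $p$. For
some finite $q$, the families $(e_t)_{t\le0}$ and $(e_t)_{t>q}$ are
independent. Nothing else is assumed about the noise, not even the existence
of a mean.

With embedding dimension $n$ and delay time $T$, put
\begin{equation}
X_t=(x_t,x_{t+T},\dots,x_{t+(n-1)T}),
\end{equation}
and form $Y_t$ from $(y_t)$ in the same way. We assume that $p\mapsto X_0$ is
an embedding, which is generically true for $n\ge2d+1$ \cite{Tak}. We identify
$M$ with its image in $\R^n$, so that $X_t=f^tp$. The observer knows only $n$,
$T$ and the samples $y_t$.

There is a constant $L\ge1$ such that for all $p,p'\in M$ and $m\ge1$,
\begin{align}
|f^kp'-f^kp|&\le L^m|p'-p|\qquad(|k|\le2m),\label{lip}\\
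|f^mp'-f^mp-Df^m(p)v|&\le L^m|p'-p|^2,\label{taylor}
\end{align}
where $v$ is the orthogonal projection of $p'-p$ on $T_pM$. To see this,
extend $f^{\pm1}$ to maps of $\R^n$ with bounded first and second derivatives,
apply the chain rule, and use $|p'-p-v|=O(|p'-p|^2)$.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of $\mu$. Write
$\lambda_j^+=\max(\lambda_j,0)$, and set $\lambda_j^+=0$ for $d<j\le n$. Let
$h$ be the Kolmogorov--Sinai entropy, and put
\begin{equation}
\Delta=\sum_j\lambda_j^+-h.
\end{equation}
Ruelle's inequality \cite{Ru} states that $\Delta\ge0$. Equality holds exactly
when $\mu$ has no positive exponent or is a Sinai--Ruelle--Bowen (SRB) measure,
that is, has absolutely continuous conditional measures on unstable manifolds
\cite{LY}. The case $\Delta=0$ therefore includes limit cycles, quasi-periodic
vibrato and the usual model of a chaotic attractor.

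Below, $c$ denotes constants independent of the number $N$ of data points. The
Wasserstein distance $W$ of two laws is the least mean distance in a coupling
of them. Equivalently, it is the largest difference of their integrals over
1-Lipschitz functions.

\section{Phase portraits}

To measure stretching we need each state together with its image $m$ steps
later. The exact portrait is the law of
\[
(U,V)=(X_t,X_{t+m}),\qquad t\ \text{uniform in }\{0,\dots,N-1\}.
\]
We call a probability measure $Q$ on $\R^n\times\R^n$ an {\it $r$-portrait} if
a pair $(U',V')$ of law $Q$ can be coupled with $(U,V)$ so that, for some
constant vector $b=(b_1,b_2)$,
\begin{equation}\label{portrait}
\E\,\Gamma^4\le1,\qquad \Gamma=|(U',V')-(U,V)-b|/r.
\end{equation}
If all the errors $|e_t|$ are at most $r/\sqrt{2n}$, the raw pairs
$(Y_t,Y_{t+m})$ already form an $r$-portrait. Our task is to let $r\to0$ while
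the noise stays fixed.

Gassiat, Le Corff and Leh\'ericy \cite{GLL} found that unknown noise can be
removed from a signal with two dependent components. We use their identifying
expression
\[
\{\varphi,\chi\}(\theta_1,\theta_2)=
\varphi(\theta_1,\theta_2)\chi(\theta_1,0)\chi(0,\theta_2)
-\chi(\theta_1,\theta_2)\varphi(\theta_1,0)\varphi(0,\theta_2).
\]
Like them, and like Meister \cite{Mei}, we continue characteristic functions
from a neighborhood of zero. The rates in \cite{GLL,CGL} concern independent
samples and a fixed class of signal laws. Here the law changes with $N$, and
its components may become independent as $m\to\infty$. Step 3 below gives the
uniform stability that this requires.

Our scheme is as follows. Put
\begin{equation}\label{scales}
r=(\log N)^{-1/72},\qquad m=\lceil(\log\log N)^{1/2}\rceil,
\end{equation}
\[
R=r^{-12},\quad J=\lceil R^2\rceil,\quad \alpha=N^{-1/(6J)},\quad
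\Theta=\alpha\{0,1,\dots,J\}^{3n}.
\]
Write points of $\R^{2n}\times\R^n$ as $w=(\xi,\eta)$, and frequencies as
$\theta=(\theta_1,\theta_2)$. From the data compute
\[
\psi(\theta)=\frac1N\sum_{t=0}^{N-1}
\exp\big(i\theta\cdot(Y_t,Y_{t+m},Y_{t+2m})/m\big).
\]
Let $\mathcal G$ be the set of probability measures on $[-1,1]^{3n}$ for which
any two points of the support satisfy
\begin{equation}\label{graph}
|\xi-\xi'|\le|\eta-\eta'|/r.
\end{equation}
Choose $\hat\pi\in\mathcal G$ whose characteristic function $\chi$ brings
$\max_\Theta|\{\psi,\chi\}|$ within $N^{-1/3}$ of its infimum. Taking the first
such element of a fixed weakly dense sequence makes the choice measurable. Let
$Q_N$ be the law of $m\xi$ under $\hat\pi$.

\begin{theorem}\label{denoise}
For every $p\in M$, with probability one, $Q_N$ is an $r$-portrait for all
large $N$.
\end{theorem}

\begin{proof}
Throughout, $N$ is large. Let $\pi$ be the empirical law of
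$(X_t,X_{t+m},X_{t+2m})/m$ for $0\le t<N$, with characteristic function
$\varphi$. Since $m\to\infty$ and $rL^m\to0$, (\ref{lip}) gives
$\pi\in\mathcal G$.

{\it Step 1: the noise cancels.}
Once $m>(n-1)T+q$, the noise in $(Y_t,Y_{t+m})$ is independent of the noise in
$Y_{t+2m}$. Averaging over the noise gives
\[
\bar\psi(\theta):=\E\psi(\theta)=\varphi(\theta)\phi_1(\theta_1)\phi_2(\theta_2),
\]
where $\phi_1,\phi_2$ are the characteristic functions of the two scaled noise
blocks. Hence $\{\bar\psi,\chi\}=\phi_1\phi_2\{\varphi,\chi\}$ and
$\{\bar\psi,\varphi\}=0$. On $\Theta$ we have
$|\phi_1\phi_2-1|\le3n\,\E\min(2,\alpha J|e_0|)$. This tends to zero because
$\alpha J\to0$, so $|\phi_1\phi_2|\ge1/2$ there.

The terms of $\psi$ in one residue class of $t$ modulo $3m$ are independent and
bounded by 1. Hoeffding's inequality, applied to each class, gives
\[
{\rm Prob}\Big(\max_\Theta|\psi-\bar\psi|>N^{-1/3}\Big)
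\le c\,m(J+1)^{3n}\exp\big(-N^{1/3}/(cm)\big).
\]
This is summable. So almost surely $\max_\Theta|\psi-\bar\psi|\le N^{-1/3}$ for
large $N$, and replacing $\psi$ by $\bar\psi$ changes a bracket by at most
$3N^{-1/3}$. It follows that $|\{\psi,\varphi\}|\le3N^{-1/3}$ on $\Theta$. By the
choice of $\hat\pi$, $|\{\psi,\chi\}|\le4N^{-1/3}$, and therefore
\begin{equation}\label{small}
\max_\Theta|\{\varphi,\chi\}|\le14N^{-1/3}.
\end{equation}

{\it Step 2: continuation to large complex frequencies.}
With subscripts denoting marginals, $\{\varphi,\chi\}$ is the Fourier transform
of
\[
\sigma=\pi*(\hat\pi_\xi\otimes\hat\pi_\eta)-\hat\pi*(\pi_\xi\otimes\pi_\eta).
\]
This signed measure lives on $[-2,2]^{3n}$ and has total variation at most 2.
On that cube, $\zeta_k=(e^{i\alpha w_k}-1)/(i\alpha)$ satisfies $|\zeta_k|\le2$
and $|\zeta_k-w_k|\le2\alpha$. For a multi-index $\beta$ with $|\beta|\le J$ we
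get $|\zeta^\beta-w^\beta|\le J2^J\alpha$. Moreover $\zeta^\beta$ is a linear
combination of the $e^{i\theta\cdot w}$, $\theta\in\Theta$, with coefficients of
total modulus at most $(2/\alpha)^J$. Since
$\alpha^{-J}N^{-1/3}=N^{-1/6}\le\alpha$, (\ref{small}) gives
\[
\Big|\int w^\beta d\sigma\Big|\le(14+2J)2^J\alpha\le e^{-J}.
\]
The last inequality holds because $\log(1/\alpha)\sim J^2/6$. For complex
$\omega$ with all $|\omega_k|\le R$, the exponential series now yields
\begin{equation}\label{laplace}
\Big|\int e^{\omega\cdot w}d\sigma\Big|
\le e^{3nR-J}+2\sum_{l>J}\frac{(6nR)^l}{l!}\le3e^{6enR-J}.
\end{equation}

{\it Step 3: exponential tilting.}
For $u\in\R^n$ let
\[
\Lambda(u)=\log\int e^{u\cdot\eta}d\pi+\log\int e^{u\cdot\eta}d\hat\pi.
\]
Each first partial derivative of $\Lambda$ lies in $[-2,2]$. Thus the mean of
the Laplacian $\nabla^2\Lambda$ over $[-R,R]^n$ is at most $2n/R$. Fix $u$ in
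this cube with $\nabla^2\Lambda(u)\le2n/R$.

Reweight $\pi$ and $\hat\pi$ by $e^{u\cdot\eta}$ and normalize them. Then
$\nabla^2\Lambda(u)$ is the sum of the total variances of $\eta$ under the two
new measures. A total variance is half the mean square distance of two
independent samples. By (\ref{graph}), the total variance of $\xi$ under either
new measure is therefore at most $2n/(Rr^2)=2nr^{10}$. Call these two laws of
$\xi$ respectively $\tau$ and $\hat\tau$. Each is within $W$-distance
$\sqrt{2n}\,r^5$ of the point mass at its mean.

For real $\theta_1$, the definition of $\sigma$ gives
\[
\int e^{i\theta_1\cdot\xi+u\cdot\eta}d\sigma
=e^{\Lambda(u)}\int e^{i\theta_1\cdot\xi}d\sigma',\qquad
\sigma'=\tau*\hat\pi_\xi-\hat\tau*\pi_\xi.
\]
We have $\Lambda(u)\ge-2nR$ and $J\ge R^2$. By (\ref{laplace}), the Fourier
transform of $\sigma'$ has modulus at most $e^{-R}$ on $[-R,R]^{2n}$.

{\it Step 4: the coupling.}
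Let $F$ be 1-Lipschitz with $F(0)=0$. Multiply it by a fixed smooth cutoff equal
to 1 on $[-2,2]^{2n}$, and convolve with the Gaussian of covariance $R^{-1}I$.
The result differs from $F$ by at most $cR^{-1/2}$ on that cube, and its Fourier
transform is bounded by $c\exp(-|\theta_1|^2/2R)$. Splitting the Fourier
integral at $|\theta_1|=R$, we obtain
\[
\Big|\int F\,d\sigma'\Big|\le cR^{-1/2}+cR^ne^{-R}+cR^ne^{-R/4}\le cr^6.
\]
So $W(\tau*\hat\pi_\xi,\hat\tau*\pi_\xi)\le cr^6$. Replace $\tau$ and $\hat\tau$
by the point masses of Step 3. This shows that $\hat\pi_\xi$ is within
$W$-distance $cr^5$ of the translate of $\pi_\xi$ by a vector in $[-2,2]^{2n}$.
The distance in the corresponding coupling is bounded by $4\sqrt{2n}$, so its
fourth moment is also at most $cr^5$. Multiplying by $m$ gives
$\E\Gamma^4\le cm^4r$, which tends to zero.
\end{proof}

\section{Correlation dimension}

The correlation integral $C(\varepsilon)$ is the probability that two
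independent points of law $\mu$ lie within distance $\varepsilon$. The
correlation dimension is
$\nu=\lim_{\varepsilon\to0}\log C(\varepsilon)/\log\varepsilon$ \cite{GP}.
Noise destroys this scaling at small $\varepsilon$. Corrections are known for
Gaussian noise \cite{Diks}, and Theorem \ref{denoise} gives one for noise of
unknown law. Let $\hat C$ be the correlation integral of the first marginal of
$Q_N$, and let $\mu_N$ be the empirical law of $X_0,\dots,X_{N-1}$.

\begin{theorem}\label{dim}
Suppose that $\nu$ exists and that $W(\mu_N,\mu)=O((\log N)^{-1/72})$. With $r$
as in (\ref{scales}) and $\varepsilon=r^{1/(n+2)}$, almost surely
$\log\hat C(\varepsilon)/\log\varepsilon\to\nu$.

Without the condition on $\mu_N$, no estimator converges in probability to
$\nu$ for all systems of section 2 and $\mu$-almost every $p$, even if the noise
is standard Gaussian white noise.
\end{theorem}

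\begin{proof}
By Theorem \ref{denoise}, $U'-b_1$ can be coupled to a point of law $\mu$ with
mean error at most $cr$. Take two independent copies of the coupling. Both
errors are at most $\varepsilon/4$, except with probability
$cr/\varepsilon=c\varepsilon^{n+1}$. Thus
\[
C(\varepsilon/2)-c\varepsilon^{n+1}\le\hat C(\varepsilon)
\le C(2\varepsilon)+c\varepsilon^{n+1}.
\]
A partition of $M$ into $O(\varepsilon^{-n})$ sets of diameter at most
$\varepsilon/2$ and the Cauchy--Schwarz inequality give
$C(\varepsilon/2)\ge\varepsilon^n/c$. The error terms are therefore negligible.

For the second statement we use a category argument, in the spirit of Cover's
work on deciding whether a mean is rational \cite{Cov}. Consider the pure tone
$x_t=\cos2\pi(p+at)$, with $0<a<1/2$, $T=1$, $n\ge2$ and $p$ uniform on the
circle. It has $\nu=0$ for rational $a$ and $\nu=1$ for irrational $a$. A
Gaussian law depends continuously on its mean in total variation. So for each
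$N$, the probability that an estimate is below $1/2$ is continuous in $a$. For
a consistent estimator these functions would converge pointwise to the
indicator of the rationals. This is impossible, since by Baire's theorem a
pointwise limit of continuous functions on an interval has a point of
continuity.
\end{proof}

\section{Lyapunov exponents}

The Eckmann--Ruelle algorithm fits local matrices and multiplies them. Its
spurious exponents arise in directions in which the data are thin. The direct
methods of Wolf et al.\ and of Kantz \cite{WK} follow neighboring points
instead. We follow the whole content of a small cell and measure all the
principal axes of its image.

Let $z(u)=\lfloor u/r\rfloor\in\mathbb Z^n$ label the cube of side $r$ that
contains $u$. Given an $r$-portrait $(U',V')$, put $Z=z(U')$. Let $\Sigma_z$ be
the covariance matrix of $V'$ given $Z=z$, with eigenvalues
$\kappa_1(z)\ge\dots\ge\kappa_n(z)$. Our estimator is
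\begin{equation}\label{est}
\hat\lambda_j=\frac1{2m}\sum_z{\rm Prob}(Z=z)
\log\Big(1+\frac{\kappa_j(z)}{r^2}\Big),\qquad j=1,\dots,n.
\end{equation}
Let $D$ be the upper box dimension of the support of $\mu$. We allow any
sequences $r=r_N$ and $m=m_N$ such that
\begin{equation}\label{cond}
r\to0,\quad m\to\infty,\quad m=o(\log(1/r)),\quad
r\ge N^{-a}\ \text{for some $a>0$ with $aD<1$}.
\end{equation}
The choice (\ref{scales}) satisfies these conditions for large $N$, whatever
$D$ is.

We shall bound each $\hat\lambda_j$ from above by geometry, and their sum from
below by entropy. When $\Delta=0$ the two bounds meet. In the first two lemmas,
$\E$ refers to the coupling in (\ref{portrait}). We put
$\rho_z=\E(\Gamma^4\mid Z=z)^{1/4}$, so that $\E\rho_Z\le1$ and $\E\Gamma\le1$.
The $j$th singular value of $Df^m(p)$ is denoted by $s_j(m,p)$, with $s_j=0$ for
$j>d$.

\begin{lemma}\label{upper}
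If $rL^m\le1$, then for every orbit, every $N$ and every $r$-portrait,
\[
\hat\lambda_j\le\frac1N\sum_{t=0}^{N-1}\frac1m\log^+s_j(m,X_t)
+\frac2m\log(4+2\sqrt n).
\]
\end{lemma}

\begin{proof}
Fix an outcome of the coupling, with values $U=p_0$, $Z=z$ and $\Gamma=\gamma$.
Put $K=\sqrt n+\rho_z+\gamma\ge1$, and write $\|\cdot\|_k$ for the $L^k$ norm
given $Z=z$. On the event $Z=z$ we have $|U-p_0|\le r(\sqrt n+\Gamma+\gamma)$.
Hence $\|U-p_0\|_4\le rK$. Since $V=f^mU$, (\ref{taylor}) gives
\[
V'-b_2-f^mp_0=Df^m(p_0)v+B,
\]
where $\|v\|_2\le rK$ and $\|B\|_2\le L^mr^2K^2+r\rho_z\le2rK^2$.

By the singular value decomposition there is a subspace of $\R^n$ of dimension
$n-j+1$ whose unit vectors $\ell$ satisfy
$|\ell\cdot Df^m(p_0)v|\le s_j(m,p_0)|v|$. The min--max principle then gives
$\sqrt{\kappa_j(z)}\le3rK^2\max(1,s_j(m,p_0))$. Therefore
\[
\tfrac12\log(1+\kappa_j(z)/r^2)\le\log^+s_j(m,p_0)+2\log(2K).
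\]
Average over the outcome, and use Jensen's inequality with $\E K\le2+\sqrt n$.
\end{proof}

Let $H$ denote Shannon entropy, and let $H_N=H(z(V)\mid z(U))$ be computed from
the exact portrait. The next lemma is a finite-sample analogue of Ruelle's
inequality.

\begin{lemma}\label{sum}
For every $r$-portrait, $H_N\le m\sum_j\hat\lambda_j+c$, where $c$ depends only
on $n$.
\end{lemma}

\begin{proof}
A random vector $A$ in $\mathbb Z^n$ satisfies
\begin{equation}\label{gauss}
H(A)\le\tfrac12\log\det\big(2\pi e({\rm Cov}\,A+I/12)\big).
\end{equation}
Indeed, add an independent uniform point of the unit cube, and recall that a
Gaussian maximizes differential entropy for a given covariance.

We start from $H_N\le H(z(V)\mid Z)+H(Z-z(U))$. The vector $Z-z(U)$ is within
$\Gamma+\sqrt n$ of $b_1/r$. By (\ref{gauss}), its entropy is bounded in terms
of $n$. Likewise $z(V)$ is within $\Gamma+\sqrt n$ of $(V'-b_2)/r$. So, as
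quadratic forms,
\begin{align*}
{\rm Cov}(z(V)\mid Z=z)+I/12
&\le2\Sigma_z/r^2+\big(2(\rho_z+\sqrt n)^2+1/12\big)I\\
&\le3(\rho_z+\sqrt n)^2(I+\Sigma_z/r^2).
\end{align*}
Apply (\ref{gauss}) in each cell and average. Jensen's inequality gives
\[
H(z(V)\mid Z)\le m\sum_j\hat\lambda_j+\frac n2\log(6\pi e)+n\log(1+\sqrt n).
\qedhere
\]
\end{proof}

The cells shrink with $N$, so the ergodic theorem does not control $H_N$. In
place of a mixing assumption we use a counting argument of the kind that
Ornstein and Weiss used for finite alphabets \cite{OW}.

\begin{lemma}\label{entropy}
Under (\ref{cond}), $\liminf H_N/m\ge h$ for $\mu$-almost every $p$.
\end{lemma}

\begin{proof}
We may assume $h>0$ and consider only points in the support of $\mu$. Fix
$0<h'<h''<h$. Put
\[
B_N(p,\varepsilon)=\{p':|f^tp'-f^tp|<\varepsilon\ \text{for}\ 0\le t<N\}.
\]
The Brin--Katok theorem \cite{BK} states that for almost every $p$,
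\[
\lim_{\varepsilon\to0}\liminf_{N\to\infty}-\frac1N\log\mu(B_N(p,\varepsilon))=h.
\]
Thus almost every point lies in one of countably many sets of the form
\[
G=\{p:\mu(B_N(p,\varepsilon))\le e^{-Nh''}\ \text{for all}\ N\ge N_0\}.
\]
Fix such a set $G$.

The support meets at most $r^{-D-o(1)}$ cells. By (\ref{lip}), the image under
$f^m$ of its part in one cell meets at most $(\sqrt nL^m+2)^n=r^{-o(1)}$ cells.
Hence the number $P$ of possible pairs $(z(p),z(f^mp))$ is at most
$N^{aD+o(1)}$, and $P\log N=o(N)$.

Write $z_t=z(f^tp)$. Let $\Pi$ be the empirical transition matrix of the pairs
$(z_t,z_{t+m})$, $0\le t<N$, with zero rows for unvisited cells. It has at most
$(N+1)^P$ possible values, and
\[
\prod_{t=0}^{N-1}\Pi(z_t,z_{t+m})=e^{-NH_N}.
\]
Suppose that $H_N\le mh'$. Then some $k\in\{0,\dots,m-1\}$ satisfies
\begin{equation}\label{likely}
\prod_{0\le t<N,\ t\equiv k\ ({\rm mod}\ m)}\Pi(z_t,z_{t+m})\ge e^{-Nh'}.
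\end{equation}
For given $k$, $\Pi$ and $z_k$, these products sum to at most 1 over all
itineraries $(z_k,z_{k+m},\dots)$. So at most $e^{Nh'}$ itineraries satisfy
(\ref{likely}). There are at most $mP(N+1)^P=e^{o(N)}$ choices of
$(k,\Pi,z_k)$.

By (\ref{lip}), two points with the same $k$ and the same itinerary stay within
$\sqrt n\,rL^m$ of each other for $0\le t<N$. This is less than $\varepsilon$
for large $N$. The points of $G$ with a given itinerary therefore have measure
at most $e^{-Nh''}$, and
\[
\mu(G\cap\{H_N\le mh'\})\le e^{-N(h''-h')+o(N)}.
\]
Apply the Borel--Cantelli lemma, and let $h'$ increase to $h$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Compute (\ref{est}) from the portrait $Q_N$ of section 3. For $\mu$-almost every
$p$, with probability one, and for every $j=1,\dots,n$,
\begin{equation}\label{sandwich}
\lambda_j^+-\Delta\le\liminf_{N\to\infty}\hat\lambda_j
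\le\limsup_{N\to\infty}\hat\lambda_j\le\lambda_j^+.
\end{equation}
In particular, if $\mu$ is an SRB measure or has no positive exponent, then
\[
(\hat\lambda_1,\dots,\hat\lambda_n)\longrightarrow
(\lambda_1^+,\dots,\lambda_d^+,0,\dots,0).
\]
More generally, given any scales satisfying (\ref{cond}), these conclusions hold
for $\mu$-almost every $p$ and every sequence of $r$-portraits.
\end{theorem}

\begin{proof}
By Theorem \ref{denoise} it is enough to prove the last statement. The functions
$F_k(p)=\sup_{m\ge k}m^{-1}\log^+s_j(m,p)$ are bounded by $\log L$. By the
Oseledets theorem they decrease to $\lambda_j^+$ almost everywhere. Lemma
\ref{upper} and Birkhoff's theorem give $\limsup\hat\lambda_j\le\int F_k\,d\mu$
for every $k$. Letting $k\to\infty$ proves the upper bound.

Lemmas \ref{sum} and \ref{entropy} give $\liminf\sum_i\hat\lambda_i\ge h$.
Subtracting the upper bounds for $i\ne j$, we obtain
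\[
\liminf\hat\lambda_j\ge h-\sum_{i\ne j}\lambda_i^+=\lambda_j^+-\Delta.\qedhere
\]
\end{proof}

Neither the restriction to positive exponents nor the term $\Delta$ can be
omitted. A recording of a periodic orbit does not depend on the derivative of
$f$ along that orbit. It reveals no negative exponent, and it cannot tell a
stable orbit from a saddle.

Theorem \ref{main} gives a test for hyperchaos. Fix $\delta>0$, and report
hyperchaos when $\hat\lambda_2>\delta$. If $\lambda_2^+=0$, the report is almost
surely made only finitely often, for any ergodic measure. If $\Delta=0$ and
$\lambda_2>\delta$, it is almost surely made for all large $N$. When $\Delta=0$
and $\delta$ is not an exponent, the number of $\hat\lambda_j$ above $\delta$
eventually equals the number of exponents above $\delta$. Some threshold is
unavoidable.

\begin{theorem}\label{notest}
Let $n\ge13$, and let the noise be standard Gaussian white noise. No sequence of
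tests decides whether $\lambda_2^+>0$, with error probability tending to zero,
for all systems of section 2 with $\Delta=0$ and $\mu$-almost every $p$.
\end{theorem}

\begin{proof}
Let $\Phi^t$ be the unit suspension flow over the product of two Arnold cat
maps. It preserves volume on a compact 5-manifold and has exponents
$(\lambda,\lambda,0,-\lambda,-\lambda)$ with $\lambda>0$. Modulate its speed
by a phase $\vartheta$ on the circle:
\[
f_a(p,\vartheta)=(\Phi^{S(\vartheta)}p,\ \vartheta+a),\qquad
S(\vartheta)=\sum_{l\ge1}2^{-l}\cos2\pi l\vartheta.
\]
Each $f_a$ preserves volume. By Pesin's entropy formula and Ruelle's inequality
\cite{LY,Ru}, almost every ergodic component of volume has $\Delta=0$. For an
irrational $a_0$ there are no periodic points, so some smooth $g$ gives a delay
embedding \cite{Tak}. Embeddings are open in the $C^1$ topology, so the same $g$
works for all $a$ in an interval around $a_0$.

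The derivative of $f_a^k$ is block triangular. Its off-diagonal term points along
the flow and grows at most linearly in $k$. The exponents are therefore
$\pm\lambda\bar S$ and $0$, each twice, where $\bar S$ is the mean of $S$ along
the orbit of $\vartheta$. If $a$ is irrational, then $\bar S=0$. If $a$ is
rational with least denominator $k$, then
$\bar S=\sum_{l\ge1}2^{-kl}\cos2\pi kl\vartheta$. This is a nonzero analytic
function, so it has only finitely many zeros.

Draw the initial state from volume. For a consistent test, the probability of
reporting hyperchaos would converge to the indicator of rational $a$. For each
$N$ it is continuous in $a$. This contradicts Baire's theorem, as in the proof
of Theorem \ref{dim}.
\end{proof}

\section{Discussion}

We have examined the phase portrait, the correlation dimension and the Lyapunov
exponents of a deterministic signal recorded with unknown noise. The portrait
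can always be recovered up to translation. For the measures that model physical
attractors, so can all the positive exponents, and the limit is the same for
every valid embedding. The dimension needs a further condition, and the
distinction between a zero and a positive exponent needs a threshold.

Lee, Lee and Soh \cite{LLS} described a held note as periodic, a Western segment
as chaotic and a Korean segment as hyperchaotic. Theorem \ref{main} gives a
procedure for this classification with a proof of convergence. A periodic or
quasi-periodic vibrato adds phase variables with zero exponents. However broad a
power spectrum it produces, it contributes nothing to the limit of (\ref{est})
unless it really makes the vocal system unstable. Measurement noise of the kind
in section 2 and a surplus of embedding dimensions also contribute nothing.

We have not reanalyzed the songs, and our results neither confirm nor refute the
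values reported for them. The theorems assume a stationary smooth system and
exclude noise that acts on the dynamics. They also exclude measurement noise
with infinite memory. Some restriction of this kind is needed, since arbitrary
stationary noise could itself be a chaotic signal.

The scales (\ref{scales}) change far too slowly for use on a real recording, and
we do not claim that the minimization in section 3 is efficient. When the noise
is smaller than the cells, that step is unnecessary: (\ref{est}) can be computed
from the raw pairs, and Lemma \ref{upper} holds at finite $N$. The data
requirement in (\ref{cond}) then has the familiar form $N\gg r^{-D}$
\cite{ER92}. As a rough guide, an attractor of dimension 4.4 occupies about
$20^{4.4}\approx5\times10^5$ cells whose side is 5\% of its extent. That many
samples take about 24 seconds at 22050 Hz, whereas the Korean segment lasted 1.6
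seconds. Longer sustained recordings, and faster rates under mixing assumptions,
are left for further study.

\end{document}
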